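\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,textwidth=14.5cm,textheight=23cm,centering]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Zeta functions of Dwork hypersurfaces of any degree]{Hypergeometric factorisation of the zeta functions of Dwork hypersurfaces of any degree}
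\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_\psi\colon x_1^n+\dots+x_n^n=n\psi x_1\cdots x_n$, with $\psi\neq0$, be a smooth Dwork hypersurface over $\Fq$. For every $n\geq4$ and every $q$ prime to $n$, we factorise the quotient of its zeta function by that of its singular mirror by means of explicit varieties of hypergeometric type and of dimension $\leq n-4$. This answers a question of D.~Wan, which P.~Goutet had settled for prime $n$. The bound $n-4$ is optimal. We also show that these varieties are related to $X_\psi$ by algebraic correspondences. The main new ingredient is a refinement of a theorem of M.~Hall on zero-sum sequences.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq4$ and a finite field $\Fq$ whose characteristic $p$ does not divide $n$. For $\psi\in\Fq$ with $\psi^n\neq0,1$, the hypersurface of $\PP^{n-1}$
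\[X_\psi\colon x_1^n+\dots+x_n^n-n\psi x_1\cdots x_n=0\]
is smooth, and the group $A=\{\zeta\in\mu_n^n\mid\zeta_1\cdots\zeta_n=1\}/\mu_n$ acts on it. The quotient $Y_\psi=X_\psi/A$ is its singular mirror. Define $R(t,\psi)$ by
\[Z(X_\psi,t)=Z(Y_\psi,t)\,R(qt,\psi)^{(-1)^{n-1}},\]
where $Z$ denotes the zeta function over $\Fq$. The polynomial $R$ is pure of weight $n-4$, and Wan \cite[\S7]{Wan} asked for explicit varieties whose zeta functions account for it. The case $n=4$ goes back to Dwork, and the curves needed for $n=5$ were found in \cite{CORV}. When $n$ is prime and $q\equiv1\bmod n$, Goutet \cite{Gou} expressed $R$ through varieties of hypergeometric type of dimension $\leq n-4$. For prime $n$, the other values of $q$ follow from Haessig's appendix to \cite{Wan}.

For composite $n$, several descriptions of $R$ are available. It splits according to the characters of $A$ \cite{Klo,Gou2}, and each piece comes from a hypergeometric sheaf \cite{Katz}. The number of points of $X_\psi$ has been written in terms of finite hypergeometric functions \cite{Miy,McC,Nak}, most recently for all $q$ prime to $n$ by Abdelraouf \cite{Abd}. However, the toric hypersurfaces directly attached to these sums have dimension $n-2$. Chatzistamatiou \cite{Cha} proved that the motives of $X_\psi$ and $Y_\psi$ agree modulo coniveau $\geq1$, by an argument on zero-cycles which gives no equations. To our knowledge, Wan's question has remained open for general $n$.

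We answer it for all $n$ and all $q$ prime to $n$. We also provide a geometric link between $X_\psi$ and the hypergeometric varieties, whose absence is pointed out in \cite{Gou} (for $n=5$, see the discussion in \cite[\S1.5]{COGS}). In the statement, which gathers Theorems~\ref{thm:zeta} and~\ref{thm:geom}, $Z^*$ is the part of the zeta function of a cyclic cover that belongs to the faithful characters of the covering group; see \eqref{eq:prim}.

\begin{maintheorem}
Let $n\geq4$ be any integer. To each non-trivial cyclic group $C$ of characters of $A$ one can attach an integer $d\leq n-4$ of the same parity as $n$, a family $H_{C,\psi}$ of varieties of hypergeometric type, and finitely many varieties $F_{C,b}$ of Fermat type which do not depend on $\psi$. They have explicit equations over $\Z[1/n]$, are of dimension $d$ or empty, and have the following properties whenever $\psi^n\neq0,1$.
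\begin{enumerate}
\item[a)] Over every finite field $\Fq$ of characteristic prime to $n$, we have $R=\prod_CR_C$, where $R_C\in\Z[t]$ is given by
\begin{equation}\label{eq:main}
R_C(t,\psi)^{(-1)^{n-1}}=\frac{Z^*(H_{C,\psi},q^{c}t)}{\prod_bZ^*(F_{C,b},q^{c}t)},\qquad c=\frac{n-4-d}{2}.
\end{equation}
\item[b)] Over every algebraically closed field in which $n$ is invertible, an algebraic cycle on $H_{C,\psi}\times X_\psi$ maps $H^d_c(H_{C,\psi})$ onto the part of $H^{n-2}(X_\psi)$ on which $A$ acts by the generators of $C$.
\end{enumerate}
\end{maintheorem}

When $n$ is prime, the $F_{C,b}$ can be taken empty, and a) has the same form as Goutet's theorem (Remark~\ref{rem:prime}). For every $n$, the bound $n-4$ is the best possible (Proposition~\ref{prop:sharp}). We do not determine the least dimension for each individual factor. The natural guess would be its Hodge level, and we show that varieties of hypergeometric type cannot in general attain it (Proposition~\ref{prop:level}).

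As in \cite{Gou}, the dimension drops when a product of Gauss sums can be cut into many Jacobi sums. Goutet finds the cuts with a theorem of Alon which requires a prime modulus. We use Hall's theorem \cite{Hall} instead. Applied directly, it only gives dimension $n-2$; the essential step is to gain one more cut, after passing if necessary to a suitable divisor of $n$.

The formulas on Gauss sums are collected in \S\ref{sec:gauss}. We count the points of the hypergeometric varieties in \S\ref{sec:hyp} and those of $X_\psi$ in \S\ref{sec:dwork}. The combinatorial result and the proof of a) occupy \S\ref{sec:link}, and b) is proved in \S\ref{sec:geom}. Lower bounds for the dimension are given in \S\ref{sec:opt}, and the cases $n=4$ and $n=6$ are worked out in \S\ref{sec:ex}.

\section{Formulas for Gauss and Jacobi sums}\label{sec:gauss}

Characters and cohomology have coefficients in $\Ql$, where $\ell$ is invertible in the base field. Fix a non-trivial additive character $\varphi$ of $\Fq$. For a multiplicative character $\chi$, set $G(\chi)=\sum_{x\in\Fq^*}\varphi(x)\chi(x)$. Then $G(\one)=-1$, and the reflection formula reads $G(\chi)G(\chi^{-1})=\chi(-1)q$ for $\chi\neq\one$.

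\begin{proposition}[Multiplication formula]
Let $\rho$ be a character of order $f$ and let $h=\lfloor f/2\rfloor$. Put $g_f=1$ if $f$ is odd and $g_f=G(\rho^h)$ if $f$ is even. For every character $\xi$,
\begin{equation}\label{eq:mult}
G(\xi^f)=q^{-h}\,\rho(-1)^{h(h+1)/2}\,\xi(f)^f\,g_f\prod_{j=0}^{f-1}G(\xi\rho^j).
\end{equation}
\end{proposition}

\begin{proof}
The Davenport--Hasse formula \cite[Theorem 11.3.5]{BEW} states that
\[G(\xi^f)\prod_{j=1}^{f-1}G(\rho^j)=\xi(f)^f\prod_{j=0}^{f-1}G(\xi\rho^j).\]
Multiply by $g_f$, and apply the reflection formula to $g_f\prod_{j=1}^{f-1}G(\rho^j)=\prod_{j=1}^hG(\rho^j)G(\rho^{-j})$.
\end{proof}

\begin{definition}[Jacobi sums]
For a non-empty finite set $B$, let $U_B\subset\PP^{|B|-1}$ be defined by $\sum_{l\in B}z_l=0$ and $\prod_{l\in B}z_l\neq0$. Given characters $(\chi_l)_{l\in B}$ with trivial product, set $J_B=\sum_{z\in U_B(\Fq)}\prod_l\chi_l(z_l)$.
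\end{definition}

\begin{proposition}
Let $\tau=1$ if all the $\chi_l$ are trivial, and $\tau=0$ otherwise. Then
\begin{equation}\label{eq:jac}
qJ_B=\prod_{l\in B}G(\chi_l)+\tau(q-1)^{|B|-1}.
\end{equation}
If $|B|\geq2$ and $\chi_{l_0}=\one$ for some $l_0\in B$, then
\begin{equation}\label{eq:remove}
\prod_{l\in B}G(\chi_l)=J_B-(q-1)J_{B\setminus\{l_0\}}.
\end{equation}
\end{proposition}

\begin{proof}
By orthogonality, $q(q-1)J_B=\sum_{x\in\Fq}\prod_l\sum_{z\in\Fq^*}\varphi(xz)\chi_l(z)$. The term $x=0$ equals $\tau(q-1)^{|B|}$ and every other term equals $\prod_lG(\chi_l)$, whence \eqref{eq:jac}. To obtain \eqref{eq:remove}, apply \eqref{eq:jac} to $B$ and to $B\setminus\{l_0\}$, which have the same $\tau$.
\end{proof}

\section{Counting points on varieties of hypergeometric type}\label{sec:hyp}

\begin{definition}\label{def:datum}
Consider a finite family of pairs $(\gamma_l,\alpha_l)\in\Z\times\Z/e\Z$ indexed by $l\in L$. A \emph{block} is a non-empty subfamily with sum $(0,0)$. A \emph{datum} consists of such a family, a partition $L=B_1\sqcup\dots\sqcup B_r$ into blocks, and a sign $\epsilon=\pm1$.

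Lift the $\alpha_l$ to integers having sum zero on each $B_j$. Then $z^\alpha=\prod z_l^{\alpha_l}$ and $z^\gamma=\prod z_l^{\gamma_l}$ are invertible functions on $U=U_{B_1}\times\dots\times U_{B_r}$. The associated varieties \emph{of Fermat type} and \emph{of hypergeometric type} are the subvarieties of $\Gm\times U$ given by
\[F\colon\ y^e=\epsilon z^\alpha\qquad\text{and}\qquad H_\lambda\colon\begin{cases}y^e=\epsilon z^\alpha\\ \lambda z^\gamma=1,\end{cases}\]
where $\lambda\neq0$ is a parameter. We put $d=|L|-2r-1$.
\end{definition}

Up to isomorphism, these varieties do not depend on the lifts. If $U$ is not empty, it has dimension $d+1$, so $H_\lambda$ is empty or of dimension $d$ unless $\lambda z^\gamma$ is identically $1$. For $r=1$ these are the varieties of \cite{BCM,Abd}. The varieties of \cite[\S3]{Gou}, with the locus $y=0$ removed, are obtained with $\gamma_l\in\{0,\pm1\}$.

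\begin{notations}
Let $W$ be $F$ or $H_\lambda$. For $e'\mid e$, let $W^{(e')}$ be obtained by replacing $y^e$ by $y^{e'}$. If $\chi^e=\one$, set $N(W,\chi)=\sum\chi(\epsilon z^\alpha)$, the sum being over $W^{(1)}(\Fq)$. Since $|W^{(e')}(\Fq)|=\sum_{\chi^{e'}=\one}N(W,\chi)$, we have for every $q$
\[N^*(W):=\sum_{e'\mid e}\mu(e/e')\,|W^{(e')}(\Fq)|=\sum_{\ord\chi=e}N(W,\chi).\]
The zeta function formed with these numbers is
\begin{equation}\label{eq:prim}
Z^*(W,t)=\prod_{e'\mid e}Z(W^{(e')},t)^{\mu(e/e')}\in1+t\Z[[t]].
\end{equation}
\end{notations}

\begin{proposition}
Let $J_B(\chi,\eta)$ be the Jacobi sum of $(\chi^{\alpha_l}\eta^{\gamma_l})_{l\in B}$. Then $N(F,\chi)=\chi(\epsilon)\prod_jJ_{B_j}(\chi,\one)$ and
\begin{equation}\label{eq:countH}
N(H_\lambda,\chi)=\frac{\chi(\epsilon)}{q-1}\sum_\eta\eta(\lambda)\prod_{j=1}^rJ_{B_j}(\chi,\eta),
\end{equation}
where $\eta$ runs through the characters of $\Fq^*$.
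\end{proposition}

\begin{proof}
The characteristic function of $\lambda z^\gamma=1$ is $\frac1{q-1}\sum_\eta\eta(\lambda z^\gamma)$. Each resulting sum over $U(\Fq)$ is a product of sums over the $U_{B_j}(\Fq)$.
\end{proof}

\section{Counting points on the Dwork hypersurfaces}\label{sec:dwork}

\subsection{Preliminaries}\label{sec:prelim}
A homomorphism $A\to\mu_n$ has the form $\zeta\mapsto\zeta^s=\prod\zeta_i^{s_i}$, where $s\in(\Z/n\Z)^n$ has sum zero and is determined up to adding a constant sequence. Let $C$ be a cyclic group of such homomorphisms, of order $e\geq2$. Choose a generator, and a representative $s$ in which no value is more frequent than $0$. As $es$ is constant, it is zero. Hence $s=(n/e)a$, where $a\in(\Z/e\Z)^n$ has sum zero and its entries generate $\Z/e\Z$. We denote by $S$ the set of values of $a$.

For an injective character $\iota\colon\mu_e\to\Ql^*$, let $V_{a,\iota}$ be the subspace of the geometric cohomology $H^{n-2}(X_\psi)$ on which $\zeta^*=\iota(\zeta^s)$. Put $V_C=\bigoplus_\iota V_{a,\iota}$. The group $A$ acts trivially on the cohomology in the other degrees, and its invariants form the cohomology of $Y_\psi$. Therefore
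\begin{equation}\label{eq:RC}
R=\prod_{C\neq1}R_C,\qquad R_C(qt,\psi)=\det(1-t\Frob\mid V_C).
\end{equation}

\subsection{Formula for the trace of Frobenius}
For $\chi$ of order $e$ and any $\eta$, put
\[\beta(\eta)=\eta\bigl((-n\psi)^n\bigr)\,G(\eta^{-n})\prod_{i=1}^nG(\chi^{a_i}\eta),\qquad N_{a,\chi}=\frac1{q-1}\sum_\eta q^{-\delta}\beta(\eta),\]
where $\delta=0$ if $\eta=\chi^{-b}$ for some $b\in S$, and $\delta=1$ otherwise. These are the terms of Koblitz's formula \cite{Kob}. We need the following equivariant version of it for arbitrary $q$.

\begin{proposition}\label{prop:trace}
We have $(-1)^n\tr(\Frob\mid V_C)=\sum_{\ord\chi=e}N_{a,\chi}$.
\end{proposition}

\begin{proof}
Frobenius maps $V_{a,\iota}$ to $V_{a,\iota^q}$, so both sides vanish unless $e\mid q-1$. Assume that $e\mid q-1$, and match $\iota$ with the character $\chi(x)=\iota(x^{(q-1)/e})$. By the Lefschetz formula,
\begin{equation}\label{eq:lef}
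(-1)^n\tr(\Frob\mid V_{a,\iota})=\frac1{|A|}\sum_{\zeta\in A}\iota(\zeta^s)\,\bigl|\{x\in X_\psi(\Fpbar)\mid\Frob x=\zeta x\}\bigr|.
\end{equation}
In the coordinates $z_i=x_i^n$ and $z_0=-n\psi x_1\cdots x_n$, the equations of $Y_\psi$ are
\[z_0+\dots+z_n=0,\qquad z_0^n=(-n\psi)^nz_1\cdots z_n.\]
We sort the points $x$ in \eqref{eq:lef} by their image $z\in Y_\psi(\Fq)$, and we put $I=\{i\geq1\mid z_i=0\}$.

If $I$ is empty, then $\zeta_i=x_i^{q-1}$ and the orbit above $z$ contributes $\prod_i\chi^{a_i}(z_i)$. As $a$ is not constant, \eqref{eq:countH} and \eqref{eq:jac} show that these points contribute $\frac1{q(q-1)}\sum_\eta\beta(\eta)$ in total.

If $I$ is not empty, the stabiliser of $x$ consists of the $\zeta$ with $\zeta_i=1$ for $i\notin I$. The orbit contributes $0$ unless $\zeta^s$ is trivial on this group, that is, unless $a$ takes a single value $b$ on $I$. In that case it contributes $\prod_{i\notin I}\chi^{a_i-b}(z_i)$. By \eqref{eq:jac}, the sum over the $z$ with a given such $I$ is $(-1)^{|I|}q^{-1}\prod_{i=1}^nG(\chi^{a_i-b})$. Summing over the non-empty $I\subset\{i\mid a_i=b\}$ gives $q^{-1}\beta(\chi^{-b})$. Since $\frac1{q(q-1)}+\frac1q=\frac1{q-1}$, the right-hand side of \eqref{eq:lef} is $N_{a,\chi}$.
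\end{proof}

\section{Comparison of the numbers of points}\label{sec:link}

\subsection{A combinatorial result}
Let $\Gamma$ be a cyclic group of order $f$. An \emph{enumeration} is a sequence $u\in\Gamma^f$ with distinct entries.

\begin{theorem}[Hall \cite{Hall}]
If $\sigma\in\Gamma^f$ has sum zero, there is an enumeration $u$ such that $u+\sigma$ is an enumeration.
\end{theorem}

\begin{definition}\label{def:exchange}
The sequence $\sigma$ \emph{admits an exchange} if there are enumerations $u$ and $t=u+\sigma$, and indices $i\neq j$, such that $t_i=\sigma_j$ and $t_j=\sigma_i$.
\end{definition}

\begin{lemma}\label{lem:iterate}
If $\sigma$ has sum zero and admits no exchange, there is a $u$ such that $u+m\sigma$ is an enumeration for every $m\geq0$.
\end{lemma}

\begin{proof}
By Hall's theorem and induction, it suffices to show that $u+2\sigma$ is an enumeration whenever $u$ and $u+\sigma$ are. Suppose that $u_i+2\sigma_i=u_j+2\sigma_j$ with $i\neq j$. After adding a constant to $u$, we may assume that $u_i=\sigma_j-\sigma_i$. Then $u_j=\sigma_i-\sigma_j$, and we have found an exchange.
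\end{proof}

\begin{lemma}\label{lem:classes}
Suppose that every $u+m\sigma$ is an enumeration and that $\sigma_i\neq\sigma_j$. Then there is a prime $\nu\mid f$ such that $\sigma_i\equiv\sigma_j\bmod\nu\Gamma$. If the indices are sorted into classes according to the value of $\sigma$ modulo $\nu\Gamma$, the size of each class is a multiple of $\nu$, and the class of $i$ and $j$ has at least $2\nu$ elements.
\end{lemma}

\begin{proof}
The assumption means that
\begin{equation}\label{eq:lines}
u_{i'}-u_{j'}\notin\Z(\sigma_{i'}-\sigma_{j'})\qquad\text{for all }i'\neq j'.
\end{equation}
In particular $\sigma_i-\sigma_j$ does not generate $\Gamma$, which provides $\nu$. Let $\Delta$ be the subgroup of order $\nu$. If $i'$ and $j'$ lie in different classes, the order of $\sigma_{i'}-\sigma_{j'}$ is divisible by $\nu$, so $u_{i'}-u_{j'}\notin\Delta$ by \eqref{eq:lines}. Thus the values of $u$ on each class form a union of cosets of $\Delta$, and $\nu$ divides the size of the class. The same applies to $u+\sigma$.

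If the class of $i$ and $j$ had only $\nu$ elements, both $u_i-u_j$ and $u_i-u_j+\sigma_i-\sigma_j$ would lie in $\Delta$. Then $\sigma_i-\sigma_j$ would generate $\Delta$, contradicting \eqref{eq:lines}.
\end{proof}

For $f\mid e$, we write $\Gamma_f$ for the subgroup of order $f$ of $\Z/e\Z$.

\begin{theorem}\label{thm:comb}
Let $e\mid n$, and let $a\in(\Z/e\Z)^n$ be a sequence with sum zero such that $2a$ is not constant. There are a divisor $f$ of $e$ and a partition of $\{1,\dots,n\}$ into sets $I_1,\dots,I_f$ of size $n/f$ such that the sums $\sigma_j=\sum_{i\in I_j}a_i$ lie in $\Gamma_f$ and $\sigma\in\Gamma_f^f$ admits an exchange.
\end{theorem}

\begin{proof}
Call a partition into $f$ sets of equal size \emph{admissible} if $f\mid e$, the sums $\sigma_j$ lie in $\Gamma_f$, and $2\sigma$ is not constant.

We use the following observation twice. Suppose that a sequence is split into at least three parts, and that two terms $x$ and $x'$ with $2x\neq2x'$ lie in different parts. Swapping them changes twice the sum of the part containing $x$, and does not affect a third part. So either before or after the swap, the doubled sums are not all equal.

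As $2a$ is not constant, we have $e\geq3$, and the observation gives an admissible partition with $f=e$. Choose an admissible partition with $f$ minimal, and suppose that $\sigma$ admits no exchange. Pick $i$ and $j$ with $2\sigma_i\neq2\sigma_j$, and apply Lemmas~\ref{lem:iterate} and~\ref{lem:classes}. We can cut each class into packets of $\nu$ indices, with $i$ and $j$ in different packets. The sum of $\sigma$ over each packet lies in $\nu\Gamma_f=\Gamma_{f/\nu}$, and this remains true if $i$ and $j$ are swapped. There are $f/\nu\geq3$ packets, because $\Gamma_{f/\nu}$ contains $\sigma_i-\sigma_j$, whose order is at least $3$. By the observation, merging the sets $I_{j'}$ along the packets gives, possibly after the swap, an admissible partition into $f/\nu$ sets. This contradicts the minimality of $f$.
\end{proof}

\subsection{Transformation of the coefficients $\beta$}\label{sec:data}
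Let $C$ and $a$ be as in \S\ref{sec:prelim}. We attach to them a family of pairs, a sign and a parameter.

\emph{If $e\geq3$}, choose a divisor $f$ of $e$ and put $k=n/f$ and $h=\lfloor f/2\rfloor$. The pairs are
\begin{equation}\label{eq:pairs}
(1,a_i)\ \ (1\leq i\leq n),\qquad(-k,-t)\ \ (t\in\Gamma_f),\qquad(0,e/2)\ \text{ if $f$ is even},
\end{equation}
so that $|L|=n+1+2h$. We take $\epsilon=(-1)^{(e/f)h(h+1)/2}$ and $\lambda=(-k\psi)^n$.

\emph{If $e=2$}, let $m$ be the number of $a_i$ equal to $1$. It is even, and $2\leq m\leq n/2$. The pairs are
\begin{equation}\label{eq:pairs2}
(1,0)\ \ (n-2m\text{ times}),\qquad(2,0)\ \ (m\text{ times}),\qquad(-n,0),
\end{equation}
so that $|L|=n+1-m$. We take $\epsilon=(-1)^{m/2}$ and $\lambda=4^{-m}(n\psi)^n$.

In both cases $L$ is a block and $\lambda$ is an $e$-th power. Moreover, every block contains a pair with $\gamma_l>0$ and a pair with $\gamma_l<0$, since $(0,e/2)$ is not a block by itself.

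\begin{lemma}\label{lem:beta}
For $\chi$ of order $e$ and every $\eta$,
\[\beta(\eta)=q^{(n+1-|L|)/2}\,\chi(\epsilon)\,\eta(\lambda)\prod_{l\in L}G(\chi^{\alpha_l}\eta^{\gamma_l}).\]
\end{lemma}

\begin{proof}
If $e\geq3$, apply \eqref{eq:mult} with $\xi=\eta^{-k}$ and $\rho=\chi^{e/f}$. If $e=2$, use $m$ times the case $G(\eta)G(\chi\eta)=\eta(4)^{-1}G(\chi)G(\eta^2)$ of \eqref{eq:mult}, and then $G(\chi)^2=\chi(-1)q$.
\end{proof}

\begin{proposition}\label{prop:blocks}
One can choose $f$ (if $e\geq3$) and a partition of $L$ into blocks in such a way that $d\leq n-4$.
\end{proposition}

\begin{proof}
If $e=2$, a single block gives $d=n-2-m$. Let $e\geq3$. The entries of $a$ include $0$ and generate $\Z/e\Z$, so $2a$ is not constant. Take $f$, $(I_j)$ and $\sigma$ from Theorem~\ref{thm:comb}, and $u$, $t$ as in Definition~\ref{def:exchange}, numbered so that $t_1=\sigma_2$ and $t_2=\sigma_1$.

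Let $L_j$ consist of the pairs $(1,a_i)$ for $i\in I_j$ and of $(-k,-t_j)$. Its sum is $(0,-u_j)$. The involution $x\mapsto-x$ has $h+1$ orbits on $\Gamma_f$. For each orbit, form the union of the $L_j$ with $u_j$ in that orbit, and add $(0,e/2)$ when the orbit is $\{e/2\}$. This partitions $L$ into $h+1$ blocks.

Since $u_1=-u_2$, one of these blocks is $L_1\cup L_2$. Interchanging $(-k,-t_1)$ and $(-k,-t_2)$ turns $L_1$ and $L_2$ into two separate blocks. We get $r=h+2$, hence $d=n-4$.
\end{proof}

\subsection{Link with the varieties of hypergeometric type}
Fix any partition of \eqref{eq:pairs} or \eqref{eq:pairs2} into blocks. Note that $d\equiv n\bmod2$.

\begin{definition}
We denote by $H_{C,\psi}$ the variety $H_\lambda$ of this datum. For $b\in S$, there is a unique index $l(b)$ with $\gamma_{l(b)}<0$ and $\alpha_{l(b)}=b\gamma_{l(b)}$; for $e\geq3$ it corresponds to $t=kb\in\Gamma_f$. We denote by $F_{C,b}$ the variety of Fermat type
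\[y^e=\epsilon\prod_{l\neq l(b)}z_l^{\alpha_l-b\gamma_l},\qquad z\in\prod_jU_{B_j\setminus\{l(b)\}}.\]
\end{definition}

The variety $F_{C,b}$ is empty if the block of $l(b)$ has two elements, and has dimension $d$ otherwise. We shall see in Lemma~\ref{lem:lisse} that $H_{C,\psi}$ is smooth of dimension $d$, or empty.

\begin{theorem}\label{thm:link}
For every character $\chi$ of order $e$,
\[N_{a,\chi}=q^{(n-2-d)/2}\Bigl(N(H_{C,\psi},\chi)-\sum_{b\in S}N(F_{C,b},\chi)\Bigr).\]
\end{theorem}

\begin{proof}
Put $P_B(\eta)=q^{-1}\prod_{l\in B}G(\chi^{\alpha_l}\eta^{\gamma_l})$. As $d=|L|-2r-1$, Lemma~\ref{lem:beta} gives
\begin{equation}\label{eq:term}
q^{-\delta}\beta(\eta)=q^{(n-2-d)/2}\,\chi(\epsilon)\,\eta(\lambda)\cdot q^{1-\delta}\prod_{j=1}^rP_{B_j}(\eta).
\end{equation}
By \eqref{eq:jac}, we have $P_B(\eta)=J_B(\chi,\eta)$ as soon as one character of the block $B$ is non-trivial.

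If $\delta=1$, all the characters with $\gamma_l>0$ are non-trivial, so this equality holds for every block.

If $\eta=\chi^{-b}$ with $b\in S$, then $\eta(\lambda)=1$, and $l(b)$ is the only index with $\gamma_l<0$ whose character is trivial. The equality therefore holds for every block except perhaps the block $B$ containing $l(b)$. For that one, \eqref{eq:remove} gives
\[qP_B(\eta)=J_B(\chi,\eta)-(q-1)J_{B\setminus\{l(b)\}}(\chi,\eta).\]
Now sum \eqref{eq:term} over $\eta$ and divide by $q-1$. By \eqref{eq:countH}, the products of the $J_{B_j}$ yield $N(H_{C,\psi},\chi)$. The remaining term for $\eta=\chi^{-b}$ yields $-N(F_{C,b},\chi)$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:zeta}
For each $C$, choose a datum as in Proposition~\ref{prop:blocks}, so that $d=d_C\leq n-4$. For every $q$ prime to $n$ and every $\psi\in\Fq$ with $\psi^n\neq0,1$, the polynomial $R_C$ has integer coefficients and satisfies \eqref{eq:main}. In particular,
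\[|X_\psi(\Fq)|=|Y_\psi(\Fq)|+\sum_{C\neq1}q^{(n-2-d_C)/2}\Bigl(N^*(H_{C,\psi})-\sum_bN^*(F_{C,b})\Bigr).\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:trace} and Theorem~\ref{thm:link}, the term of index $C$ equals $(-1)^n\tr(\Frob\mid V_C)$. The datum does not depend on the field, so the same holds over every finite extension of $\Fq$. With \eqref{eq:RC}, this gives \eqref{eq:main}. The right-hand side of \eqref{eq:main} lies in $1+t\Z[[t]]$, because $c$ is a non-negative integer.
\end{proof}

\begin{remark}\label{rem:prime}
Suppose that $n$ is prime, so that $f=e=n$ and $k=1$. For each $b\in S$, we can remove $(1,b)$ and $(-1,-b)$ from their blocks, make them into a new block, and merge what is left of the old ones. This does not decrease $r$, and it makes all the $F_{C,b}$ empty. Moreover, \eqref{eq:countH} with $\chi=\one$ shows that
\[N^*(H_{C,\psi})=|H_{C,\psi}(\Fq)|-\frac{|U(\Fq)|-q^{n-r}}{q-1},\]
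and the last term is a polynomial in $q$. Thus Theorem~\ref{thm:zeta} takes the same form as the main theorem of \cite{Gou}. The pairings used there amount to blocks with four elements, so a partition with $r$ maximal never gives a larger dimension than in \cite{Gou}.
\end{remark}

\section{The geometric link}\label{sec:geom}

Throughout this section, $K$ is an algebraically closed field in which $n$ is invertible, and Tate twists are omitted. We keep a datum from \S\ref{sec:data}, with an arbitrary partition into blocks. The group $\mu_e$ acts on $H_{C,\psi}$ through $y$, and a superscript $\iota$ denotes the corresponding eigenspace.

\begin{theorem}\label{thm:geom}
Let $\psi\in K$ with $\psi^n\neq0,1$, and let $\iota$ be an injective character of $\mu_e$. There is an algebraic cycle with coefficients in $\Ql$ on $H_{C,\psi}\times X_\psi$ which induces a surjection $H^d_c(H_{C,\psi})^\iota\to V_{a,\iota}$.
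\end{theorem}

We construct the cycle for generic $\psi$ and then specialise it. The geometric form of the multiplication formula by symmetric functions is an idea of Terasoma \cite{Ter}. The splitting of blocks is modelled on the inductive structure of Fermat varieties \cite{SK}, and a dihedral quotient like the one below is used in \cite{Cha}.

\subsection{Preliminaries}

\begin{lemma}\label{lem:lisse}
Over the curve $\mathcal B=\{\psi^n\neq0,1\}$, the family $\pi$ of the $H_{C,\psi}$ is smooth of relative dimension $d$, and the sheaves $R^i\pi_!\Ql$ are lisse.
\end{lemma}

\begin{proof}
The variety $U$ is the complement of a normal crossing divisor in the product $\Pi$ of the projective spaces $\sum_{l\in B_j}z_l=0$. At a point of $\Pi\times\mathcal B$, let $I$ be the set of vanishing coordinates. Near this point, the family is given by
\[\prod_{l\in I}z_l\neq0,\qquad y^e=w'\prod_{l\in I}z_l^{\alpha_l},\qquad w\prod_{l\in I}z_l^{\gamma_l}=1,\]
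where $w$ and $w'$ are units. The integer $e$ and the non-zero $\gamma_l$ divide $n$. If $\gamma_l\neq0$ for some $l\in I$, we can therefore absorb $w$ into $z_l$, \'etale locally.

Otherwise $w=\lambda z^\gamma$. At a critical point of $z^\gamma$ on the stratum defined by $I$, the ratios $\gamma_l/z_l$ for $l\notin I$ are constant on each block. So the point is $z=\gamma$, and there $\lambda z^\gamma=\psi^n\neq1$. Hence, wherever $w=1$, the functions $w-1$ and $z_l$ ($l\in I$) are part of a system of coordinates relative to $\mathcal B$. For $I=\emptyset$, this proves smoothness.

In all cases we can also absorb $w'$ into $y$. Thus, \'etale locally on $\Pi\times\mathcal B$, the family is a product with $\mathcal B$. The direct image with proper support of $\Ql$ on $\Pi\times\mathcal B$ is then locally acyclic over $\mathcal B$. As $\Pi$ is proper, the $R^i\pi_!\Ql$ are lisse \cite[Th.\ finitude, 2.16 and Appendice]{SGA}.
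\end{proof}

We now let $\psi$ be an indeterminate and work over $K(\psi)$, whose absolute Galois group we call $\mathcal G$. Write $X=X_\psi$ and $V=V_{a,\iota}$; we may assume $V\neq0$. By Katz \cite[Theorem 5.3]{Katz}, $V$ is the restriction to $\mathcal G$ of an irreducible hypergeometric representation of the Galois group of $K(\psi^n)$, which is ramified at $\psi^n=1$. The subgroup $\mathcal G$ is normal of finite index and contains the inertia at that point. So $V$ is semisimple, and $V^{\mathcal G}$ is a proper subrepresentation of the irreducible one, hence zero. Consequently,
\begin{equation}\label{eq:nontriv}
\text{$V$ has no non-zero subquotient on which $\mathcal G$ acts trivially.}
\end{equation}
Call a variety \emph{constant} if it comes from $K$ by base change. The group $\mathcal G$ acts trivially on the cohomology of such a variety.

If $W$ has pure dimension $D$, a cycle of dimension $(D+n-2)/2$ on $W\times X$, followed by the projector onto $V$, induces a $\mathcal G$-linear map $\Phi\colon H^D_c(W)\to V$. We say that a subspace $M\subset H_c^D(W)$ \emph{covers} $V$ if $\Phi(M)=V$ for some cycle. Pushing the cycle forward along a proper map composes $\Phi$ with the pull-back on $H_c$. Pulling it back along a flat map composes $\Phi$ with the trace map. If $W$ is open in $W'$, the closure of the cycle induces a map $\Phi'$ whose composite with $H_c^D(W)\to H_c^D(W')$ is $\Phi$.

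Let $X^\circ\subset X$ be the locus $x_1\cdots x_n\neq0$. Its complement is constant, so by \eqref{eq:nontriv} the diagonal induces an $A$-equivariant surjection
\begin{equation}\label{eq:start}
H^{n-2}_c(X^\circ)\to V.
\end{equation}

\begin{lemma}\label{lem:blow}
Let $T$ be smooth and constant, of dimension $D$. Let $g_1$ and $g_2$ be functions on $T$ whose common zero scheme $Z$ is smooth of codimension $2$. Define $W$ by $g_1+tg_2=0$ in $T\times\Aff^1$ or in $T\times\Gm$. If $H^D_c(W)$ covers $V$, so does $H_c^{D-2}(Z)$. If $\mu_e$ acts on $T$ and fixes $g_1$ and $g_2$, the same holds for the $\iota$-eigenspaces.
\end{lemma}

\begin{proof}
The variety $W$ is open in the blow-up $\widetilde T$ of $T$ along $Z$, so $H_c^D(\widetilde T)$ covers $V$. We have $H^D_c(\widetilde T)=H^D_c(T)\oplus H^{D-2}_c(Z)$, equivariantly, and $\Phi$ vanishes on the first summand by \eqref{eq:nontriv}. On the second summand, $\Phi$ is induced by the cycle class obtained by restricting to the exceptional divisor and pushing forward to $Z\times X$.
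\end{proof}

\subsection{The generic fibre when $e\geq3$}
Setting $x_1=1$, we view $X^\circ$ as the hypersurface $g=0$ of $T_0=\Gm^{n-1}$, where $g=\sum x_i^n-n\psi\prod x_i$. The variable $w$ below, and everything relating to it, is to be omitted when $f$ is odd.

\smallskip
\emph{Step 1: adding variables.} Let $E_1,\dots,E_f$ be the elementary symmetric functions of $\xi_1,\dots,\xi_f$. By Newton's formulas,
\[\xi_1^f+\dots+\xi_f^f+w^2=(-1)^{f-1}fE_f+P(E_1,\dots,E_{f-1},w).\]
The polynomial $P$ has $2h$ variables. It is homogeneous of weight $f$ if $E_j$ has weight $j$ and $w$ has weight $h$, and its quadratic part is $(-1)^f\frac f2\sum_{0<j<f}E_jE_{f-j}+w^2$. Put $u_j=E_j$ and $v_j=E_{f-j}$ for $j<f/2$. If $f$ is even, choose linear forms $u_h$ and $v_h$ with $fu_hv_h=\frac f2E_h^2+w^2$. Comparing weights, we find
\[P=c_0(u)+\sum_{j=1}^hv_j\bigl((-1)^ffu_j+c_j(u_1,\dots,u_{j-1})\bigr),\]
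where the polynomials $c_j$ have no constant term.

Let $X'\subset T_0\times\Aff^{2h}$ be the hypersurface $g+P=0$, of dimension $D=n-2+2h$. Its closed subset $u=0$ is $X^\circ\times\Aff^h$. When $u\neq0$, the coefficients of the $v_j$ do not all vanish, so the complement is a bundle of affine spaces over the constant variety $T_0\times(\Aff^h\setminus0)$. Therefore $\mathcal G$ acts trivially on the cokernel of
\[H^D_c(X')\to H^D_c(X^\circ\times\Aff^h)=H^{n-2}_c(X^\circ).\]
By \eqref{eq:start} and \eqref{eq:nontriv}, $H_c^D(X')$ covers $V$, through an $A$-equivariant map.

\smallskip
\emph{Step 2: the datum with one block.} Define $W\subset T_0\times\Gm^f\times\Aff^1$ by
\[\sum_ix_i^n+\sum_j\xi_j^f+w^2=0,\qquad\xi_1\cdots\xi_f=(-1)^fk\psi\,x_1\cdots x_n.\]
The symmetric functions define a finite flat surjection $W\to X'$. Its trace map is surjective, so we obtain a surjection $\Phi\colon H^D_c(W)\to V$ which is induced by a cycle, $A$-equivariant, and invariant under $\mathfrak S_f$.

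The group $\widetilde A$ of the $(\zeta,\theta,\theta_0)\in\mu_n^n\times\mu_f^f\times\mu_2$ with $\zeta_1=1$ and $\theta_1\cdots\theta_f=\zeta_1\cdots\zeta_n$ acts on the coordinates $(x,\xi,w)$ of $W$. By $A$-equivariance, $\Phi$ vanishes on all its eigenspaces except possibly the spaces $M_\kappa$ belonging to the characters
\[\iota(\zeta^s\,\theta_1^{\kappa_1}\cdots\theta_f^{\kappa_f}\,\theta_0^{\kappa_0}),\qquad\kappa_1,\dots,\kappa_f\in\Z/f\Z,\quad\kappa_0\in\Z/2\Z.\]

If $\kappa_0=0$, then $M_\kappa$ lies in the cohomology of the quotient of $W$ by $w\mapsto-w$. This quotient is a split torus, so $\Phi(M_\kappa)=0$.

Suppose next that two of $\kappa_1,\dots,\kappa_f$ coincide, say $\kappa_1=\kappa_2$, and let $\tau$ interchange $\xi_1$ and $\xi_2$. For $\omega\in M_\kappa$, we have $2\Phi(\omega)=\Phi(\omega+\tau^*\omega)$. The class $\omega+\tau^*\omega$ is invariant under the dihedral group generated by $\tau$ and the maps $(\xi_1,\xi_2)\mapsto(\theta_1\xi_1,\theta_1^{-1}\xi_2)$. On the quotient by this group, $\xi_1$ and $\xi_2$ are replaced by $\xi_1^f+\xi_2^f$ and $\xi_1\xi_2$. The two equations of $W$ eliminate these two coordinates, so the quotient is constant. Again $\Phi(M_\kappa)=0$.

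For the remaining $M_\kappa$, we have $\kappa_0=1$ and $\kappa_1,\dots,\kappa_f$ are distinct. These spaces are permuted transitively by $\mathfrak S_f$, so they have the same image under $\Phi$, and this image is $V$. Fix one of them. The formulas
\[z=(x_i^n,\ \xi_j^f,\ w^2),\qquad y=\epsilon^{1/e}\,x^s\,\xi_1^{\kappa_1}\cdots\xi_f^{\kappa_f}\,w\]
identify the quotient of $W\cap\{w\neq0\}$ by the kernel of its character with the variety $H'$ attached to the pairs \eqref{eq:pairs} and to the partition with a single block. Indeed, the $\kappa_je/f$ run through $\Gamma_f$, and the $n$-th power of the second equation of $W$ reads $\lambda z^\gamma=1$. The locus $w=0$ does not contribute to $M_\kappa$, as $\kappa_0=1$. Hence $H^D_c(H')^\iota=M_\kappa$ covers $V$.

\smallskip
\emph{Step 3: splitting a block.} Suppose that a block $B$ is the union of two disjoint blocks $B'$ and $B''$. Write its coordinates as $(z',tz'')$, where $t\in\Gm$ and one coordinate in each of $z'$ and $z''$ equals $1$. With suitable lifts of the $\alpha_l$, the monomials $z^\alpha$ and $z^\gamma$ do not involve $t$. The linear equation of $B$ becomes $g_1+tg_2=0$, with $g_1=\sum_{B'}z'_l$ and $g_2=\sum_{B''}z_l''$.

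Let $T$ be defined by all the other equations, in the variables other than $t$. Choose $l\in B'$ with $\gamma_l=1$. Rescaling $z_l$ by $\lambda$, and $y$ by a power of $\lambda^{1/e}\in K(\psi)$, shows that $T$ is constant. It is smooth, because $\gamma_l=1$ and $z'$ is subject to no linear equation. The locus $g_1=g_2=0$ in $T$ is the variety of the refined partition, which is smooth of codimension $2$ by Lemma~\ref{lem:lisse}. So Lemma~\ref{lem:blow} applies. After $r-1$ such steps, we find that $H^d_c(H_{C,\psi})^\iota$ covers $V$.

\subsection{The generic fibre when $e=2$}
Number the coordinates so that $a_i=1$ exactly for $i\leq m$. In the chart $z_0=1$, the quotient $X^\circ/A$ is given by $1+z_1+\dots+z_n=0$ and $(n\psi)^nz_1\cdots z_n=1$. The character $s$ corresponds to its double cover $y^2=z_1\cdots z_m$.

Let $W$ be the $\mu_2^{2m}$-cover defined by $\xi_j^2=z_j$ and $\xi_j'^2=z_{m+j}$ for $j\leq m$. From \eqref{eq:start} we get a map $\Phi\colon H^{n-2}_c(W)\to V$ which is surjective on the eigenspace $M$ belonging to the character of $\xi_1\cdots\xi_m$, and zero on the other eigenspaces. The swaps $\xi_j\leftrightarrow\xi_j'$ generate a group whose non-trivial elements $\tau$ move $M$ to other eigenspaces. Hence $\Phi(\sum_\tau\tau^*\omega)=\Phi(\omega)$ for $\omega\in M$, and the cohomology of the quotient of $W$ by this group covers $V$.

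In the coordinates $w_j=\xi_j+\xi_j'$ and $z_j'=-2\xi_j\xi_j'$, this quotient is
\[1+\sum_{j\leq m}z'_j+\sum_{i>2m}z_i+\sum_{j\leq m}w_j^2=0,\qquad\lambda\prod_{j\leq m}z_j'^2\prod_{i>2m}z_i=1.\]
The second equation defines a smooth constant variety, as $\lambda$ is a square. Write $\sum w_j^2=\sum_{j\leq m/2}t_jt_j'$ and apply Lemma~\ref{lem:blow} successively with $t=t_j$ and $g_2=t'_j$. This removes all the $w_j$ and leaves $H_{C,\psi}^{(1)}$. The successive centres are smooth because $H^{(1)}_{C,\psi}$ is. Finally, $H_{C,\psi}$ consists of two copies of $H^{(1)}_{C,\psi}$, so $H^d_c(H_{C,\psi})^\iota$ covers $V$.

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Take the closure, over $\mathcal B$, of the cycle found on the generic fibre. It is flat over $\mathcal B$ and induces a morphism from $(R^d\pi_!\Ql)^\iota$ to the lisse sheaf formed by the $V_{a,\iota}$. On each stalk, this morphism is induced by the fibre of the cycle. It is surjective at the generic point and its source is lisse by Lemma~\ref{lem:lisse}, so it is surjective everywhere.
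\end{proof}

\section{Lower bounds for the dimension}\label{sec:opt}

\begin{proposition}\label{prop:sharp}
Let $p\equiv1\bmod n$. For all but finitely many $\psi\in\Fpbar$, and for $\Fq\ni\psi$, some reciprocal root of $R$ is not of the form $q^j\omega$ with $j\in\Z$ and $\omega$ a reciprocal zero or pole of the zeta function of a variety of dimension $<n-4$.
\end{proposition}

\begin{proof}
Normalise $p$-adic valuations by $v(q)=1$. By Stickelberger's theorem, the Newton and Hodge polygons of the Fermat hypersurface $X_0$ coincide. The Newton polygon lies above the Hodge polygon and rises under specialisation \cite{Slope}, so the same is true of $X_\psi$ for almost all $\psi$. Its primitive cohomology then has $h^{1,n-3}_{\mathrm{prim}}=\binom{2n-1}{n}-n^2$ eigenvalues of valuation $1$. This exceeds the dimension $n-1$ of the $A$-invariant part.

So $R$ has a reciprocal root of valuation $0$, whose complex conjugate has valuation $n-4$. On the other hand, for a variety of dimension $d$, all the conjugates of $\omega$ have valuations in $[0,d]$ by \cite[3.3.8]{Del}. Hence $d\geq n-4$.
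\end{proof}

Recall that the level of a Hodge structure is the largest $|i-j|$ with $h^{i,j}\neq0$. The generalised Hodge conjecture predicts that $V_C$ comes from a variety whose dimension is its level. The next result shows that one cannot always use the varieties of Definition~\ref{def:datum} for this.

\begin{proposition}\label{prop:level}
Let $n\geq5$ be prime and let $a_i=i^2$.
\begin{enumerate}
\item[a)] Over $\mathbb C$, the level of $V_C$ is at most $1+2\sqrt n\log n$.
\item[b)] Take any datum for which $e$ and the non-zero $\gamma_l$ are prime to $p$, and let $\lambda=\lambda_0\psi^n$ with $\lambda_0\in\Fpbar^*$. Suppose that a constituent of $V_{a,\iota}$ has non-zero multiplicity in the virtual Galois representation $\sum_i(-1)^iH^i_c(H_\lambda)$ of $\Fpbar(\psi)$. Then $d\geq(n-4)/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The Hodge types of $V_C$ are among the $(\Sigma-1,n-1-\Sigma)$, where $\Sigma$ is the sum of the fractional parts of the $(ja_i+b)/n$, with $j$ prime to $n$ \cite[\S3]{Katz}. In terms of the Legendre symbol,
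\[\Sigma=\sum_{x=0}^{n-1}\frac xn\Bigl(1+\Bigl(\frac{j(x-b)}n\Bigr)\Bigr).\]
Partial summation and the P\'olya--Vinogradov inequality give $|\Sigma-\frac{n-1}2|\leq\sqrt n\log n$.

b) For $\chi^e=\one$, let $m_\chi(\eta)$ be the sum of the signs of the $\gamma_l$ over those $l$ for which $\chi^{\alpha_l}\eta^{\gamma_l}=\one$. Work over a large enough $\Fq$ and its finite extensions, and expand \eqref{eq:countH} by means of \eqref{eq:jac} and \eqref{eq:mult}. A fixed finite set of characters $\eta$ contributes traces on Kummer sheaves. Up to a constant twist and a rescaling of $\lambda$, what remains is the trace function of the irreducible hypergeometric sheaf whose local characters at $0$ and $\infty$ are given by the positive and negative parts of $m_\chi$ \cite[\S\S8.2, 8.4]{ESDE}. By Chebotarev's theorem, these sheaves are the only constituents of the virtual representation over $\Fpbar(\lambda)$ which are not Kummer sheaves.

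The sheaf giving $V_{a,\iota}$ is described in the same way by the pairs $(1,a_i)$ and $(-n,0)$. On the group $\Xi$ of characters of order dividing $n$, its function $m$ takes each of the values $1$ and $-1$ exactly $(n-1)/2$ times. Two irreducible sheaves whose pull-backs by $\psi\mapsto\psi^n$ share a constituent differ by a twist by an element of $\Xi$. So some $m_\chi$ also takes each of the values $\pm1$ exactly $(n-1)/2$ times on $\Xi$. It follows that $\sum_{\eta\in\Xi}|m_\chi(\eta)-x|\geq n-1$ for every constant $x$.

As $n$ is prime, each index $l$ contributes to $m_\chi$ on $\Xi$ either a constant, or $\pm1$ at a single point. A block with two elements contributes $0$, and there is no block with one element since $U\neq\emptyset$. Therefore
\[n-1\leq\sum_{|B_j|\geq3}|B_j|\leq3\sum_j(|B_j|-2)=3(d+1).\qedhere\]
\end{proof}

\section{Examples}\label{sec:ex}

We write $(a_{i_1},a_{i_2},\dots\mid t_1,t_2,\dots)$ for the block formed by the pairs $(1,a_{i_j})$ and $(-k,-t_j)$, with a star if it also contains $(0,e/2)$. Blocks $(b\mid b)$ are not listed.

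\begin{example}[$n=4$]
Three groups $C$ have $e=2$ and $a=(0,0,1,1)$, up to order. Their variety is $y^2=-1$, $16\psi^4x^2(1-x)^2=1$. The six others have $f=e=4$ and $a=(0,0,1,3)$, with the block $(0\mid2)^*$. If $\phi$ is the quadratic character, Theorem~\ref{thm:zeta} recovers the known formula
\begin{align*}
|X_\psi(\Fq)|-|Y_\psi(\Fq)|={}&3q\bigl(\phi(1-\psi^2)+\phi(-1-\psi^2)\bigr)\\
&+6q\,\phi(1-\psi^4)\sum_{\ord\chi=4}\chi(-1).
\end{align*}
\end{example}

\begin{example}[$n=6$]
Here $R$ has degree $2600$ and there are $655$ groups $C$. We can take $f=e$ whenever $e\geq3$. The table lists the sequences $a$ up to order.
\begin{center}
\begin{tabular}{cccll}
$e$ & $a$ & number of $C$ & blocks & $d$\\
\hline
6 & $(0,0,1,2,4,5)$ & 180 & $(0\mid3)^*$ & 0\\
6 & $(0,0,0,0,1,5)$ & 15 & $(0\mid3)^*$, $(0,0\mid2,4)$ & 2\\
6 & $(0,0,0,1,1,4)$ & 60 & $(0\mid3)^*$, $(0,1\mid2,5)$ & 2\\
6 & $(0,0,1,1,2,2)$ & 45 & $(0\mid3)^*$, $(1,2\mid4,5)$ & 2\\
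6 & $(0,0,0,1,2,3)$ & 120 & $(0,0\mid4,5)^*$ & 2\\
6 & $(0,0,1,3,3,5)$ & 90 & $(0,3\mid2,4)^*$ & 2\\
6 & $(0,0,1,3,4,4)$ & 90 & $(0,4\mid2,5)^*$ & 2\\
\hline
3 & $(0,0,0,0,1,2)$ & 15 & $(0,0\mid0)$, $(0,1\mid1)$, $(0,2\mid2)$ & 2\\
3 & $(0,0,0,1,1,1)$ & 10 & $(0,0\mid0)$, $(0,1\mid1)$, $(1,1\mid2)$ & 2\\
3 & $(0,0,1,1,2,2)$ & 15 & $(0,0\mid0)$, $(1,1\mid2)$, $(2,2\mid1)$ & 2\\
\hline
2 & $(0,0,0,0,1,1)$ & 15 & one block, $\gamma=(1,1,2,2,-6)$ & 2
\end{tabular}
\end{center}
For instance, $a=(0,0,0,1,1,1)$ gives the surface
\[y^3=x_2x_3(1-x_3),\qquad64\psi^6\prod_{j=1}^3x_j(1-x_j)=1.\]
The corresponding hypergeometric sheaf has rank $4$. A variety of the shape used in \cite{Gou} and of dimension $d$ gives rank at most $d+1$, so the larger class of Definition~\ref{def:datum} is already needed for $n=6$.
\end{example}

\end{document}
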